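\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Heis}{\operatorname{Heis}}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Ko}{K^\circ}

\title{Counting and continued fractions in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We apply the counting of common perpendiculars between horoballs to
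continued fractions on the boundary of rank one symmetric spaces. We
prove that the Gauss map of the Heisenberg continued fractions has an
invariant probability measure equivalent to the Haar measure, and that
it is ergodic and exponentially mixing. This answers a question of
Lukyanenko and Vandehey. We also prove that the number of steps of the
associated Euclidean algorithm is asymptotically Gaussian. Both
results hold for every proper discrete Iwasawa continued fraction
whose tile has porous boundary, with no finite range assumption.
\end{abstract}

\section{Introduction}

This article establishes ergodic and statistical properties of
continued fractions in Heisenberg groups, by counting common
perpendiculars between horoballs. For other aspects of Diophantine
approximation in these groups, see for instance \cite{HP,LV1,Van,PP1}.

Our first result (see Section \ref{sec:gauss}) concerns the algorithm
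introduced by Lukyanenko and Vandehey in \cite{LV1}. Consider the
Heisenberg group
$$
\Heis_3=\{(w_0,w)\in\CC\times\CC\;:\;2\operatorname{Re} w_0=|w|^2\}\,,
$$
with law $(w_0,w)(w_0',w')=(w_0+w_0'+\overline w\,w',\,w+w')$ and Haar
measure $m$. Its {\it gauge} $|(w_0,w)|=|w_0|^{1/2}$ defines the Cygan
distance $d(x,y)=|x^{-1}y|$, and its {\it inversion} is the map
$\iota(w_0,w)=(1/w_0,-w/w_0)$. Let $\La$ be the lattice of points with
coordinates in $\ZZ[i]$, and let $K$ be its closed Dirichlet domain at
the origin. For $x\in\Heis_3$, let $[x]$ be a nearest point of $\La$.
We take $[x]=a$ on the interior of $aK$, and make any Borel choice on
the remaining null set. The {\it Gauss map} $T:K\to K$ is defined by
$T0=0$ and
\begin{equation}\label{eq:gauss}
Tx=[\iota x]^{-1}\,\iota x\,.
\end{equation}
The question whether $T$ is ergodic, and whether it has a Gauss
measure, goes back to \cite{LV1} and is left open in \cite{LV2}.

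\begin{theo}\label{theo:gaussintro}
The map $T$ preserves a unique probability measure $\mu$ absolutely
continuous with respect to $m$. Its density lies between two positive
constants. The system $(K,T,\mu)$ is exact, hence ergodic, and it is
exponentially mixing for H\"older functions. There exist $C>0$ and
$\theta<1$ such that, for every Borel subset $E$ of $K$ and every $n$,
$$
\Big|\,\frac{m(T^{-n}E)}{m(K)}-\mu(E)\,\Big|\leq C\,\theta^n\,.
$$
\end{theo}

A point $p\in K$ with coordinates in $\QQ(i)$ may be written
$(b_0/q,\,b/q)$ with $b_0,b,q$ coprime Gaussian integers. Its orbit
under $T$ reaches $0$ after a finite number $\ell(p)$ of steps. This
is the Euclidean algorithm of the Heisenberg group. Let $\mathscr R_Q$
be the finite set of these points with $|q|\leq Q$.

\begin{theo}\label{theo:euclidintro}
Let $\chi=-2\int_K\ln|x|\,d\mu(x)$. There exists $\sigma>0$ such that,
for every $y\in\RR$, as $Q\to+\infty$,
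$$
\frac{1}{\card\mathscr R_Q}\,\card\Big\{p\in\mathscr R_Q\;:\;
\ell(p)\leq\frac{\ln Q}{\chi}+y\,\sigma\sqrt{\ln Q}\Big\}
\;\longrightarrow\;\frac1{\sqrt{2\pi}}\int_{-\infty}^y e^{-v^2/2}\,dv\,.
$$
\end{theo}

Section \ref{sec:euclid} contains a version for general bounded costs
of the digits. Neither result depends on the particular shape of $K$.
Formula \eqref{eq:gauss} makes sense on the boundary of every rank one
symmetric space, where it defines the {\it Iwasawa continued
fractions} of \cite{LV2}. The terms in the next statement are defined
in Section \ref{sec:iwasawa}, and precise versions are given in
Theorems \ref{theo:gauss} and \ref{theo:euclid}.

\begin{theo}\label{theo:generalintro}
The conclusions of Theorems \ref{theo:gaussintro} and
\ref{theo:euclidintro} hold for every proper and discrete Iwasawa
continued fraction whose tile has porous boundary, for instance a
boundary contained in a real algebraic hypersurface.
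\end{theo}

This includes the nearest integer algorithms for the Hurwitz
quaternions and for the Cayley octonions. It also includes Hurwitz's
complex algorithm with its square replaced by any translate contained
in the open unit disc.

\medskip
The closest earlier work is \cite{LV2}, where ergodicity is deduced
from that of the geodesic flow under an additional completeness
assumption. This assumption holds for a folded variant of the map $T$
above, but not for $T$ itself, for which the method gives at most four
ergodic components. Exactness is known for various algorithms in
Euclidean spaces that have the {\it finite range property}, meaning
that the images of the cylinders take finitely many shapes, see
\cite{Nak,ENN,LV3}. This property is destroyed by most translations of
the tile \cite{LV3}. The Gaussian law for the classical Euclidean
algorithm is due to Hensley \cite{Hen}. It was extended to general
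costs by Baladi and Vall\'ee \cite{BV}, and to the Euclidean imaginary
quadratic fields, using the finite range property, by Kim, Lee and Lim
\cite{KLL}. We know of no earlier limit law of this kind on a
nonabelian group.

\medskip
Our main tool, recalled in Section \ref{sec:counting}, is the method
by which Parkkonen and Paulin \cite{PP1,PP2} proved a Mertens formula
for Heisenberg groups. A rational point is the centre of a horoball,
and its denominator is read on the length of a common perpendicular.
We use this dictionary twice.

In dimension at least two, the discontinuities of an expanding map may
accumulate under iteration and prevent the existence of an absolutely
continuous invariant measure \cite{Tsu}. In Section \ref{sec:branches},
we rule this out by observing that an inverse branch of $T^n$ is
determined, up to a bounded ambiguity, by the image of one common
perpendicular. Counting these images replaces the finite range
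property. In Section \ref{sec:euclid}, the equidistribution of the
feet of the common perpendiculars transfers the limit law from random
points to rational points.

The other ingredients are classical. Controlling the weight of the
boundary is the approach of \cite{BPS}, our unobstructed times are a
variant of the hyperbolic times of \cite{ABV}, and we conclude with
the towers of Young \cite{You}. Li and Pan \cite{LP} also use parabolic
points to build full branch maps with exponential tails, for a coding
of their own design. We do not treat the improper algorithms, whose
tile touches the unit sphere. We obtain neither a closed formula for
$\mu$ nor a speed of convergence in Theorem \ref{theo:euclidintro}.

\section{Counting and equidistribution of rational points}
\label{sec:counting}

We begin with some background, for which we refer to
\cite{CDKR,LV2}, and to \cite[\S 3]{PP1} in the complex case.

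Let $\wt M$ be a real, complex, quaternionic or octonionic hyperbolic
space, with maximal sectional curvature $-1$, and fix a point $\infty$
in its boundary. The set $N=\partial_\infty\wt M-\{\infty\}$ is a
nilpotent group, with identity element $0$, Haar measure $m$ and
left-invariant Cygan distance $d$. We write $|x|=d(0,x)$. The balls
$B(x,r)$ are connected, and their measure is a constant multiple of
$r^\delta$, where $\delta$ is the homogeneous dimension of $N$. The
isometries of $\wt M$ fixing $\infty$ act on $N$ by similarities. A
similarity of ratio $\lambda$ moves the horospheres centred at
$\infty$ by the signed distance $\ln\lambda$.

An {\it inversion} is an isometric involution $\iota$ of $\wt M$ that
exchanges $0$ and $\infty$ and satisfies, for all $x,y\in N-\{0\}$,
\begin{equation}\label{eq:inv}
|\iota x|=\frac1{|x|}\,,\qquad
d(\iota x,\iota y)=\frac{d(x,y)}{|x|\,|y|}\,.
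\end{equation}
Every isometry $\ga$ of $\wt M$ acts conformally on $N$. We denote its
conformal factor by $\ga'$. Its Jacobian for $m$ is $(\ga')^\delta$,
and
\begin{equation}\label{eq:conf}
d(\ga x,\ga y)^2=\ga'(x)\,\ga'(y)\,d(x,y)^2\,.
\end{equation}
If $\ga\infty\neq\infty$, then $\ga$ is the composition of a
translation, of $\iota$, and of a similarity whose ratio we denote by
$s_\ga$. Hence $s_{\ga^{-1}}=s_\ga$ and
\begin{equation}\label{eq:deriv}
\ga'(x)=\frac{s_\ga}{d(x,\ga^{-1}\infty)^2}\,.
\end{equation}

Let $\Ga$ be a lattice in the isometry group of $\wt M$ having
$\infty$ as a parabolic fixed point. Its stabiliser $\Ga_\infty$ acts
on $(N,d)$ isometrically, discretely and cocompactly. We call
{\it rational} the points of $\Ga\infty-\{\infty\}$. The {\it size} of
a rational point $p=\ga\infty$ is $s(p)=s_\ga$. By the chain rule, if
$\ga\in\Ga$ and if $p$ and $\ga p$ are rational, then
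\begin{equation}\label{eq:size}
s(\ga p)=\ga'(p)\,s(p)\,.
\end{equation}

Let $\mathscr H$ be a small enough horoball centred at $\infty$. The
common perpendicular between $\mathscr H$ and $\ga\mathscr H$ lies on
the geodesic line from $\infty$ to $p=\ga\infty$. Its length is
$-\ln s(p)$ up to an additive constant. The skinning measure of
$\mathscr H$ is a Haar measure on $N$. The equidistribution theorem
for the feet of common perpendiculars of \cite{PP2}, in the form given
in \cite[\S 2]{PP1}, hence reads as follows (see also \cite{Cos,Rob}).

\begin{theo}\label{theo:count}
There exists $c_\Ga>0$ such that, for every bounded Borel subset $E$
of $N$ with $m(\partial E)=0$, the set of rational points $p\in E$
with $s(p)\geq e^{-t}$ is finite for every $t$, and
$$
\lim_{t\to+\infty}e^{-\delta t}\,
\card\{p\in E\;:\;s(p)\geq e^{-t}\}=c_\Ga\,m(E)\,.\qquad\Box
$$
\end{theo}

In \cite{PP1}, the points are counted with multiplicities. These lie
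between two positive constants, and equal $1$ outside the closed null
set of points fixed by a nontrivial element of $\Ga_\infty$. They may
therefore be omitted.

In particular, the rational points are dense in $N$, and their sizes
are bounded by a constant $s_0$. The next lemma expresses the
disjointness of the horoballs $\ga\mathscr H$.

\begin{lemm}\label{lem:pack}
For every $A\geq1$, there exists $C>0$ such that, for every $r>0$, a
ball of radius $Ar$ contains at most $C$ rational points of size at
least $r/A$.
\end{lemm}

\dem Let $p=\ga\infty$ and $p'$ be distinct rational points. By
Equations \eqref{eq:deriv} and \eqref{eq:size}, we have
$s_0\geq s(\ga^{-1}p')=s(p)\,s(p')/d(p,p')^2$. The points in the
statement are therefore at mutual distances at least
$r/(A\sqrt{s_0}\,)$, and we conclude by comparing measures. \cqfd

\section{Iwasawa continued fractions}
\label{sec:iwasawa}

An {\it Iwasawa continued fraction} is given by an inversion $\iota$,
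a discrete group $\La$ of isometries of $\wt M$ that fix $\infty$ and
preserve $d$, and a compact subset $K$ of $N$, called the {\it tile}.
We denote the interior of $K$ by $\Ko$. We require that the sets $aK$
for $a\in\La$ cover $N$ and that the sets $a\Ko$ are pairwise
disjoint. We fix a Borel map $x\mapsto[x]$ from $N$ to $\La$ such that
$x\in[x]K$, and such that $[x]=a$ on $a\Ko$. The Gauss map $T:K\to K$
is defined by $T0=0$ and Equation \eqref{eq:gauss}.

From now on, we make the following three assumptions.
\begin{itemize}
\item The continued fraction is {\it proper}: there exists $\rho<1$
such that $|x|\leq\rho$ on $K$.
\item It is {\it discrete}: the group $\Ga$ generated by $\La$ and
$\iota$ is discrete.
\item The boundary of $K$ is {\it porous}: there exists $c>0$ such
that every ball of radius $r\leq1$ contains a ball of radius $cr$
disjoint from $\partial K$.
\end{itemize}
We set $\kappa=-2\ln\rho>0$ and $r_0=\frac1\rho-1>0$. The letters
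$c,C$ will denote positive constants, which may change from line to
line.

Since $N$ is Ahlfors regular, porosity implies (see for instance
\cite{BHR}) that there exists $\beta>0$ such that, for every
$r\in\;]0,1]$,
\begin{equation}\label{eq:porous}
\partial K\text{ is covered by at most }C\,r^{-(\delta-\beta)}
\text{ balls of radius }r\,.
\end{equation}
In particular, $m(\partial K)=0$.

The zero set of a nonzero polynomial on $N$, in exponential
coordinates, is porous. Indeed, translations and dilations act on
these coordinates by affine maps, hence preserve the degree. Moreover,
by compactness, there exists $c>0$ such that every polynomial of norm
$1$ and of degree at most a given bound has no zero on some ball of
radius $c$ inside $B(0,1)$.

\begin{lemm}\label{lem:lattice}
The group $\Ga$ is a lattice, and $\infty$ is a parabolic fixed point
of $\Ga$.
\end{lemm}

\dem Let $H$ be the height function on $\wt M$, that is, the
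exponential of a Busemann function increasing towards $\infty$. The
gauge extends continuously to $\wt M\cup N$, and
$H(\iota z)=H(z)/|z|^2$. By properness, there exists $\epsilon>0$ such
that $\iota$ multiplies by at least $1/\rho$ the height of every point
above $K$ of height at most $\epsilon$. Applying $\iota$ and elements
of $\La$ in turn, we see that every orbit of $\Ga$ meets the set of
points above $K$ of height at least $\epsilon$. This set has finite
volume. The second claim follows from the cocompactness of $\La$ on
$N$. \cqfd

The results of Section \ref{sec:counting} hence apply. The point
$0=\iota\infty$ is rational, of size $1$. If $p\in K-\{0\}$ is
rational, then $s(Tp)=s(p)/|p|^2\geq e^\kappa s(p)$ by Equation
\eqref{eq:size}. Since the sizes are bounded, the orbit of $p$ reaches
$0$ after a finite number $\ell(p)$ of steps, and
\begin{equation}\label{eq:steps}
\ell(p)\leq-\frac1\kappa\,\ln s(p)\,.
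\end{equation}

For every $a\in\La$, let $h_a=\iota\circ a$. For every word
$w=a_1\cdots a_n$ in the alphabet $\La$, let
$h_w=h_{a_1}\circ\dots\circ h_{a_n}\in\Ga$. The empty word gives the
identity. Let $x\in K$ be such that $T^jx\neq0$ for $j<n$. Its
{\it digits} are $a_j(x)=[\iota T^{j-1}x]$, and we define
$$
w_n(x)=a_1(x)\cdots a_n(x)\,,\qquad
\tau_n(x)=-2\sum_{j=0}^{n-1}\ln|T^jx|\,.
$$
Then $x=h_{w_n(x)}(T^nx)$ and $h_{w_n(x)}'(T^nx)=e^{-\tau_n(x)}$.
Furthermore, $\tau_{j+1}\geq\tau_j+\kappa$.

We say that $y\in K$ is {\it admissible} for $w=a_1\cdots a_n$ if
$h_{a_j\cdots a_n}(y)\in K$ for all $j$. For instance, $T^nx$ is
admissible for $w_n(x)$.

\begin{lemm}\label{lem:dist}
Let $y$ be admissible for a word $w$ of length $n\geq1$. Then
$h_w'(y)\leq e^{-\kappa n}$, and

\noindent(i) $\frac14\,h'_w(y)\leq h'_w(y')\leq4\,h'_w(y)$ for every
$y'\in B(y,r_0/2)$;

\noindent(ii) $|\ln h'_w(y)-\ln h'_w(y')|\leq\frac2{r_0}\,d(y,y')$ for
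every $y'$ admissible for $w$.
\end{lemm}

\dem Let $a$ be the last letter of $w$. Since $h_ay\in K$, we have
$|ay|\geq1/\rho$, so that $h_a'(y)=|ay|^{-2}\leq e^{-\kappa}$. If
$d(y,y')\leq r_0$, then $|ay'|\geq1$, and Equation \eqref{eq:inv}
gives $d(h_ay,h_ay')\leq\rho\,d(y,y')$. By induction,
$h'_w(y)\leq e^{-\kappa n}$, and $h_w$ sends the closed ball of centre
$y$ and radius $r_0$ into $N$. The first fact shows that
$h_w\notin\Ga_\infty$, and the second one that
$d(y,h_w^{-1}\infty)>r_0$. Both assertions now follow from Equation
\eqref{eq:deriv}. \cqfd

Let $K_w$ be the open set of $y\in\Ko$ such that
$h_{a_j\cdots a_n}(y)\in\Ko$ for all $j$. The {\it cylinder} of $w$ is
$C_w=h_w(K_w)$. On $C_w$, we have $w_n(x)=w$ and $T^n=h_w^{-1}$. The
cylinders of the words of length $n$ partition $K$, up to a subset of
the null set $\Ga(\partial K\cup\{0\})$.

A nonempty word $w$ is {\it full} if $K_w=\Ko$. It is {\it $r$-wide}
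if $K_w$ contains a ball of radius $r$. Note that
\begin{equation}\label{eq:concat}
\text{if $v$ is full and $C_v\subset K_w$, then $wv$ is full and
$C_{wv}=h_w(C_v)$.}
\end{equation}

\section{Counting branches near the boundary of the tile}
\label{sec:branches}

In this section, we show that most cylinders are wide. The starting
point is the following bound. It concerns elements of $\Ga$ rather
than words, since many words may represent the same element.

\begin{prop}\label{prop:branches}
There exists $C>0$ such that, for every $t\geq0$ and every ball $B$ of
radius $e^{-t}$,
$$
\card\big\{h_{w_n(x)}\;:\;x\in B\cap K,\;n\geq0,\;
t\leq\tau_n(x)<t+1\big\}\leq C\,.
$$
\end{prop}

\dem Fix a finite set $\mathscr P$ of rational points such that every
ball $B(y,r_0/2)$ with $y\in K$ contains two points of $\mathscr P$.

Let $\ga=h_{w_n(x)}$ be as in the statement, and let $p_0\neq p_1$ be
points of $\mathscr P$ in $B(T^nx,r_0/2)$. By Lemma \ref{lem:dist}(i)
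and Equations \eqref{eq:conf} and \eqref{eq:size}, we have
$$
d(\ga p_i,x)\leq r_0\,e^{-t}\qquad\text{and}\qquad
s(\ga p_i)\geq\tfrac14\,e^{-t-1}\,s(p_i)
$$
for $i=0,1$. By Lemma \ref{lem:pack}, the quadruple
$(p_0,p_1,\ga p_0,\ga p_1)$ takes a bounded number of values.

An element of $\Ga$ fixing $p_0$ and $p_1$ preserves the horoballs
centred at these two parabolic points. It hence fixes their common
perpendicular pointwise. By discreteness, there are only finitely many
such elements for each of the finitely many pairs $(p_0,p_1)$. The
result follows. \cqfd

For all integers $t,L\geq0$, let $A(t,L)$ be the set of $x\in K$ for
which there exists $n\geq0$ with
$$
t\leq\tau_n(x)<t+1\qquad\text{and}\qquad
d(T^nx,\partial K)\leq e^{-L}\,.
$$
The next lemma says that these events behave submultiplicatively when
they concern disjoint ranges of scales.

\begin{lemm}\label{lem:product}
There exists $C_1>0$ such that, if $k\geq 1$ and if the intervals
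$[t_i,t_i+L_i]$ for $1\leq i\leq k$ are pairwise disjoint, then
$$
m\Big(\bigcap_{i=1}^kA(t_i,L_i)\Big)\leq
\prod_{i=1}^kC_1\,e^{-\beta L_i}\,.
$$
\end{lemm}

\dem Let $B$ be a ball of radius $e^{-t}$. By Proposition
\ref{prop:branches}, the set $A(t,L)\cap B$ is contained in a bounded
number of sets $\ga Y_\ga$, where $Y_\ga$ consists of the points $y$
with $d(y,\partial K)\leq e^{-L}$ and $\ga'(y)\leq e^{-t}$. By
Equation \eqref{eq:conf}, the map $\ga$ is $e^{-t}$-Lipschitz on
$Y_\ga$. By Equation \eqref{eq:porous}, the set $Y_\ga$ is covered by
$Ce^{(\delta-\beta)L}$ sets of diameter at most $e^{-L}$. Hence
$A(t,L)\cap B$ is covered by $Ce^{(\delta-\beta)L}$ balls of radius
$e^{-t-L}$.

Order the intervals from left to right. The tile is covered by
$Ce^{\delta t_1}$ balls of radius $e^{-t_1}$. A ball of radius
$e^{-t_i-L_i}$ is covered by $Ce^{\delta(t_{i+1}-t_i-L_i)}$ balls of
radius $e^{-t_{i+1}}$. By induction, the intersection in the statement
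is covered by
$$
C^{2k}\,e^{\delta(t_k+L_k)}\prod_{i=1}^ke^{-\beta L_i}
$$
balls of radius $e^{-t_k-L_k}$. \cqfd

\begin{lemm}\label{lem:moment}
There exists $M\geq1$ such that $m\{\tau_n>Mn\}\leq m(K)\,e^{-n}$ for
every $n\geq1$.
\end{lemm}

\dem If $y$ is admissible for a letter $a$, then
$|ay|\geq\max\{1,|a0|-1\}$, hence $h'_a(y)\leq9\,(1+|a0|)^{-2}$. The
number of $a\in\La$ with $|a0|\leq r$ is $O(r^\delta)$ for $r\geq 1$.
Therefore $S=\sum_{a\in\La}\big(9\,(1+|a0|)^{-2}\big)^{3\delta/4}$ is
finite. Summing over the words $w$ of length $n$, we have
$$
\int_Ke^{\delta\tau_n/4}\,dm=\sum_w\int_{K_w}(h'_w)^{3\delta/4}\,dm
\leq m(K)\,S^n\,.
$$
We conclude by Markov's inequality. \cqfd

\begin{prop}\label{prop:wide}
There exist $r,c,C>0$ such that, for every $n\geq1$, the set of
$x\in K$ for which fewer than half of the words $w_1(x),\dots,w_n(x)$
are $r$-wide has measure at most $Ce^{-cn}$.
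\end{prop}

\dem Let $L_0\geq\max\{1,\kappa\}$ be an integer, to be chosen at the
end of the proof. Let $x$ be a point whose orbit avoids $\partial K$
and $0$. For every $j\geq0$, let $L_j(x)$ be the largest integer $L$
such that $d(T^jx,\partial K)\leq e^{-L}$. We say that a time $k\geq1$
is {\it obstructed} if there exists $j\leq k$ with
$$
L_j(x)\geq L_0+\tau_k(x)-\tau_j(x)\,.
$$

\smallskip\noindent{\bf Step 1.} Let
$r=\frac12\min\{r_0,e^{-L_0-1}\}$. We prove that $w_k(x)$ is $r$-wide
if $k$ is not obstructed.

For $0\leq j\leq k$, let $g_j=h_{a_{j+1}(x)\cdots a_k(x)}$, so that
$g_j(T^kx)=T^jx$. For every $y\in B(T^kx,r)$, Lemma \ref{lem:dist}(i)
and Equation \eqref{eq:conf} give
$$
d(g_jy,T^jx)\leq2r\,e^{-(\tau_k(x)-\tau_j(x))}
<e^{-L_j(x)-1}<d(T^jx,\partial K)\,.
$$
Since balls are connected, $g_jy$ belongs to $\Ko$. Hence
$K_{w_k(x)}$ contains $B(T^kx,r)$.

\smallskip\noindent{\bf Step 2.} Assume that $Mn\geq L_0$, that
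$\tau_n(x)\leq Mn$, and that at least $n/2$ of the times $k\leq n$ are
obstructed. We attach to $x$ a family of disjoint intervals.

For every $j\leq n$ with $L_j(x)\geq L_0$, let
$t_j=\lfloor\tau_j(x)\rfloor$ and $L'_j=\min\{L_j(x),\lceil
Mn\rceil\}$. Then $x\in A(t_j,L'_j)$. The interval
$I_j=[t_j,t_j+L'_j]$ has integer endpoints, has length at least $L_0$,
and is contained in $[0,3Mn]$. If $k\leq n$ is obstructed, then
$\tau_k(x)$ belongs to one of these intervals.

Take a minimal subfamily of the intervals $I_j$ with the same union,
and order it from left to right. The intervals of even rank are
pairwise disjoint, and so are those of odd rank. One of these two
families contains $\tau_k(x)$ for at least $n/4$ values of $k$. The
numbers $\tau_k(x)$ are $\kappa$-separated, so an interval of length
$L\geq\kappa$ contains at most $2L/\kappa$ of them. This family
therefore has total length at least $\kappa n/8$.

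\smallskip\noindent{\bf Step 3.} Assume that $C_1\leq e^{\beta
L_0/2}$. By Lemma \ref{lem:product}, the points to which a given
family is attached form a set of measure at most
$e^{-\beta\kappa n/16}$.

A family is determined by its endpoints, which are at most $6Mn/L_0$
integers in $[0,3Mn]$. For $n$ large, the number of families is hence
at most $e^{\epsilon n}$, where $\epsilon$ tends to $0$ as
$L_0\to+\infty$. We choose $L_0$ large enough that, in addition,
$\epsilon\leq\beta\kappa/32$. The result then follows from Step 1 and
Lemma \ref{lem:moment}. \cqfd

\section{A Gauss--Kuzmin theorem for Iwasawa continued fractions}
\label{sec:gauss}

We keep the three assumptions of Section \ref{sec:iwasawa}.

\begin{theo}\label{theo:gauss}
The map $T$ preserves a unique probability measure $\mu$ absolutely
continuous with respect to $m$. Its density on $K$ lies between two
positive constants, and $(K,T,\mu)$ is exact. For every
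$\alpha\in\;]0,1]$, there exist $C>0$ and $\theta<1$ such that, for
every $n\geq0$, every Borel subset $E$ of $K$, every bounded Borel
function $\phi$ and every $\alpha$-H\"older function $\psi$ on $K$,
$$
\Big|\,\frac{m(T^{-n}E)}{m(K)}-\mu(E)\,\Big|\leq C\,\theta^n
$$
and
$$
\Big|\int(\phi\circ T^n)\,\psi\,d\mu-\int\phi\,d\mu\int\psi\,d\mu\,\Big|
\leq C\,\theta^n\,\|\phi\|_\infty\,\|\psi\|_{C^\alpha}\,.
$$
\end{theo}

We will prove this result by inducing on the full words. The first
step is to find full words everywhere, by following the expansion of a
rational point until it reaches $0$.

\begin{lemm}\label{lem:full}
Every nonempty open subset of $\Ko$ contains the cylinder of a full
word. Furthermore, infinitely many letters are full.
\end{lemm}

\dem We say that an open set $U$ is {\it thick} at a point $p$ if
there exists $c>0$ such that, for arbitrarily small $\epsilon>0$, the
set $U\cap B(p,\epsilon)$ contains a ball of radius $c\epsilon$. Every
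nonempty open set is thick at some rational point, since these points
are dense. It hence suffices to consider an open subset $U$ of $\Ko$
which is thick at a rational point $p\in K$.

Assume first that $p=0$. For arbitrarily small $\epsilon$, there
exists $z$ with $0<|z|\leq\epsilon$ and $B(z,c\epsilon/2)\subset U$.
Let $a=[\iota z]$. Every $u\in aK$ satisfies $d(u,\iota z)\leq2$,
hence $|u|\geq1/(2|z|)$ if $\epsilon\leq\frac14$. By Equation
\eqref{eq:inv},
$$
d(\iota u,z)=\frac{d(u,\iota z)\,|z|}{|u|}\leq4\,\epsilon^2\,.
$$
Thus $h_a(K)\subset U$ if $\epsilon$ is small enough. The letter $a$
is then full, and $C_a\subset U$. As $\epsilon\to0$, we have
$|a0|\to+\infty$, so that we obtain infinitely many full letters.

Assume now that $p\neq0$. Since $\iota$ is bi-Lipschitz near $p$, the
set $\iota U$ is thick at $\iota p$. Only finitely many tiles $aK$
meet a small neighbourhood of $\iota p$. We apply porosity to their
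boundaries one after the other. For some $c'>0$ and arbitrarily small
$\epsilon$, this gives a ball of radius $c'\epsilon$ in
$\iota U\cap B(\iota p,\epsilon)$ that avoids all these boundaries.
Each such ball is contained in one of the sets $a\Ko$. Hence, for some
$a\in\La$, the open set $U_1=\Ko\cap h_a^{-1}U$ is thick at the
rational point $p_1=h_a^{-1}p$, which belongs to $K$.

We have $U_1\subset K_a$. By Equation \eqref{eq:concat}, if $U_1$
contains the cylinder of a full word, then so does $U$. Finally,
$s(p_1)=s(p)/|p|^2\geq e^\kappa s(p)$. Since the sizes are bounded, we
reach the first case after finitely many such reductions. \cqfd

Let $R(x)$ be the smallest $n\geq1$ such that $w_n(x)$ is full, with
$R(x)=+\infty$ if there is none.

\begin{prop}\label{prop:tail}
There exist $c,C>0$ such that $m\{R>n\}\leq Ce^{-cn}$ for all $n$.
\end{prop}

\dem Let $r$ be given by Proposition \ref{prop:wide}. By the
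compactness of $K$, there are finitely many balls in $\Ko$ such that
every ball of radius $r$ in $\Ko$ contains one of them. By Lemma
\ref{lem:full}, there is hence a finite set $\mathscr V$ of full words
such that every ball of radius $r$ in $\Ko$ contains $C_v$ for some
$v\in\mathscr V$. Let $n_0$ be the maximal length of these words.

If $w$ is $r$-wide, then by Equation \eqref{eq:concat} there exists
$v\in\mathscr V$ such that $wv$ is full. By Lemma \ref{lem:dist}(ii),
\begin{equation}\label{eq:chance}
m(C_{wv})\geq\eta\;m(C_w)
\end{equation}
for some constant $\eta\in\;]0,1[$.

Let $n_1(x)$ be the first time $n\geq1$ at which $w_n(x)$ is $r$-wide.
Let $n_{k+1}(x)$ be the first such time that is at least $n_k(x)+n_0$.
The set $\{n_k<+\infty,\;R>n_k\}$ is, up to a null set, a disjoint
union of cylinders of $r$-wide words $w=w_{n_k(x)}(x)$. By Equation
\eqref{eq:chance} and induction,
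$$
m\{n_k<+\infty,\;R>n_k+n_0\}\leq m(K)\,(1-\eta)^k\,.
$$
If at least half of the words $w_1(x),\dots,w_n(x)$ are $r$-wide, then
$n_k(x)\leq n$ for $k=\lfloor n/(2n_0)\rfloor$. Proposition
\ref{prop:wide} therefore gives
$m\{R>n+n_0\}\leq m(K)(1-\eta)^k+Ce^{-cn}$. \cqfd

\noindent{\bf Proof of Theorem \ref{theo:gauss}. }
We say that a full word is {\it prime} if none of its proper prefixes
is full. By Proposition \ref{prop:tail}, the cylinders of the prime
words partition $K$ up to a null set. The induced map $\wh T=T^R$
sends each of them bijectively onto $\Ko$. Its inverse branches $h_w$
are $\rho^2$-Lipschitz by Equation \eqref{eq:conf}, and the functions
$\ln h'_w$ are uniformly Lipschitz by Lemma \ref{lem:dist}(ii). Thus
$\wh T$ is a Gibbs--Markov map with full branches. Its return time $R$
has an exponential tail, and takes the value $1$ by Lemma
\ref{lem:full}.

Let $\Delta=\{(x,l)\;:\;0\leq l<R(x)\}$ be the tower over $\wh T$,
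endowed with the measure equal to $m$ on each level. The tower map $F$
sends $(x,l)$ to $(x,l+1)$ if $l+1<R(x)$, and to $(\wh Tx,0)$
otherwise. The properties just listed are the hypotheses of
\cite[Theorems 1--3]{You} (see also \cite{KKM} for the uniformity of
the constants), whose conclusions are the following.
\begin{itemize}
\item The map $F$ has an exact invariant probability measure $\nu$,
whose density lies between two positive constants.
\item The images under $F^n$ of the normalised measure $m$ on the
level $0$ converge to $\nu$ exponentially fast in total variation.
\item The correlations between bounded functions and functions that
are H\"older for the separation time decay exponentially.
\end{itemize}

The map $\pi(x,l)=T^lx$ satisfies $\pi\circ F=T\circ\pi$. If $x$ and
$y$ have the same first $k\geq1$ prime words and $l<R(x)$, then
$d(T^lx,T^ly)\leq2\rho^{2k}$. Hence the H\"older functions on $K$ lift
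to H\"older functions on $\Delta$. The measure $\mu=\pi_*\nu$ is
therefore invariant, absolutely continuous and exact, and it satisfies
both estimates of the statement. Its density is bounded from below by
the contribution of the level $0$. Being ergodic and equivalent to
$m$, it is the only absolutely continuous invariant probability
measure.

It remains to bound the density from above. Let $E$ be a Borel subset
of $K$ and let $t\geq0$ be an integer. By Proposition
\ref{prop:branches}, at most $Ce^{\delta t}$ elements of $\Ga$ are of
the form $h_{w_j(x)}$ with $t\leq\tau_j(x)<t+1$. Their Jacobians at
the corresponding points $T^jx$ are at most $e^{-\delta t}$. For each
$x$, there are at most $1+1/\kappa$ such times $j$. Hence
$$
\sum_{j\geq0}m\{x\;:\;T^jx\in E,\;t\leq\tau_j(x)<t+1\}\leq C\,m(E)\,.
$$
Summing over $t\leq Mn$ and using Lemma \ref{lem:moment}, we obtain
$$
\frac1n\sum_{j<n}m(T^{-j}E)\leq C\,m(E)+m(K)\,e^{-n}\,.
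$$
Letting $n\to+\infty$ gives $\mu(E)\leq C\,m(E)$. \cqfd

\section{Counting the steps of Euclidean algorithms}
\label{sec:euclid}

We keep the same assumptions. Let $f:\La\to[0,+\infty[$ be a bounded
function, which we regard as the cost of a digit. The cost $f(w)$ of a
word is the sum of the costs of its letters. The cost of a rational
point $p\in K$ is $f(p)=f(w_{\ell(p)}(p))$, so that $f(p)=\ell(p)$
when $f=1$. We set
$$
\overline f=\int_Kf(a_1(x))\,d\mu(x)\qquad\text{and}\qquad
\chi=-2\int_K\ln|x|\,d\mu(x)\,.
$$
The number $\chi$ is positive, and it is finite since $\mu$ has a
bounded density. Let $\mathscr P_t$ be the finite set of rational
points of $K$ with size at least $e^{-t}$.

\begin{theo}\label{theo:euclid}
Assume that $\overline f>0$. There exists $\sigma>0$ such that, for
$p$ uniformly distributed in $\mathscr P_t$, the random variable
$$
\frac{f(p)-\overline f\,t/\chi}{\sigma\sqrt t}
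$$
converges in law to the standard Gaussian as $t\to+\infty$. The
average cost on $\mathscr P_t$ is equivalent to $\overline f\,t/\chi$.
\end{theo}

\dem We first prove a limit theorem for points distributed according
to $m$. We then compare these points with the rational ones by means
of Theorem \ref{theo:count}.

\smallskip\noindent{\bf Step 1.} Let $\wh\mu$ be the
$\wh T$-invariant probability measure obtained by restricting $\nu$ to
the level $0$ and normalising. Its density lies between two positive
constants. Define
$$
\wh\tau(x)=\tau_{R(x)}(x)\,,\qquad\wh f(x)=f(w_{R(x)}(x))\,,\qquad
\varphi=\wh f-\frac{\overline f}{\chi}\;\wh\tau\,.
$$
We have $\wh f\leq\|f\|_\infty R$ and
$\{\wh\tau>Mn\}\subset\{R>n\}\cup\{\tau_n>Mn\}$. By Lemma
\ref{lem:moment} and Proposition \ref{prop:tail}, both $\wh f$ and
$\wh\tau$ have exponential tails. By the definition of $\mu$, their
integrals for $\wh\mu$ are $\overline f\int R\,d\wh\mu$ and
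$\chi\int R\,d\wh\mu$ respectively. Hence $\varphi$ belongs to
$L^2(\wh\mu)$ and has mean zero. By Lemma \ref{lem:dist}(ii), the
functions $\varphi\circ h_w$, for $w$ prime, are uniformly Lipschitz.

Let $\mathscr L$ be the transfer operator of $\wh T$ for $\wh\mu$. It
sends $\varphi$ to a function which is Lipschitz for the separation
time, and its powers contract exponentially such functions with mean
zero \cite[\S 1]{AD}. Hence $\xi=\sum_{k\geq1}\mathscr L^k\varphi$ is
bounded, and
$$
\varphi=\psi+\xi\circ\wh T-\xi\qquad\text{with}\qquad\mathscr L\psi=0\,.
$$
The functions $\psi\circ\wh T^k$ form a stationary ergodic sequence of
reverse martingale differences. The Birkhoff sums $S_k\varphi$ of
$\varphi$ for $\wh T$ therefore satisfy the functional central limit
theorem with variance $\wh\sigma^2=\int\psi^2\,d\wh\mu$, see
\cite{Bil}. This remains true when $\wh\mu$ is replaced by the
absolutely continuous probability measure $m/m(K)$, see \cite{Zwe}.

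If $\wh\sigma=0$, then $\varphi$ is essentially bounded. But on the
cylinder of a full letter $a$, we have $\wh f=f(a)$ and
$\wh\tau\geq2\ln(|a0|-1)$ when $|a0|>1$. By Lemma \ref{lem:full} and
since $\overline f>0$, the function $\varphi$ is not essentially
bounded. Hence $\wh\sigma>0$, and we set
$\sigma=\wh\sigma\,(\int\wh\tau\,d\wh\mu)^{-1/2}$.

\smallskip\noindent{\bf Step 2.} For every full word $w$ of length
$n$, let $\tau(w)=-\ln\sup_{\Ko}h'_w$. We also set $\tau=0$ on the
empty word. By Lemma \ref{lem:dist}, we have $\tau(w)\geq\kappa n$ and
\begin{equation}\label{eq:tauw}
\tau(w)\leq\tau_n(x)\leq\tau(w)+C\qquad\text{for every }x\in C_w\,.
\end{equation}
Let $t$ be large and $u=t-2t^{1/3}$. Almost every $x\in K$ has an
expansion into successive prime words. Let $k_t(x)$ be the first $k$
such that the concatenation of the first $k$ of them satisfies
$\tau>u$, and let $W_t(x)$ be this concatenation. It is a full word.
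The cylinders of the possible values of $W_t$ are pairwise disjoint,
and $W_t$ is constant on each of them.

Let $\mathscr W_t$ be the set of those values $w$ that satisfy
$\tau(w)\leq u+t^{1/3}$. If $W_t(x)\notin\mathscr W_t$, then by
Equation \eqref{eq:tauw} there exists $j\leq u/\kappa$ with
$\wh\tau(\wh T^jx)>t^{1/3}-C$. Since $\wh\tau$ has an exponential
tail, we have
\begin{equation}\label{eq:mass}
\lim_{t\to+\infty}\;\sum_{w\in\mathscr W_t}m(C_w)=m(K)\,.
\end{equation}

When $W_t(x)\in\mathscr W_t$, we have
$S_{k_t(x)}\wh\tau(x)=t+O(t^{1/3})$, hence
$$
f(W_t(x))-\frac{\overline f}{\chi}\,t=S_{k_t(x)}\varphi(x)+O(t^{1/3})\,.
$$
By Birkhoff's theorem, $k_t/t$ tends to $(\int\wh\tau\,d\wh\mu)^{-1}$
almost everywhere. By Step 1 and a random change of time \cite{Bil},
\begin{equation}\label{eq:clt}
\frac{f(W_t)-\overline f\,t/\chi}{\sigma\sqrt t}
\text{ converges in law to the standard Gaussian for }\frac m{m(K)}\,.
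\end{equation}

\smallskip\noindent{\bf Step 3.} We claim that, as $t\to+\infty$ and
uniformly in $w\in\mathscr W_t$,
\begin{equation}\label{eq:local}
\card(\mathscr P_t\cap C_w)=(1+o(1))\;c_\Ga\;e^{\delta t}\,m(C_w)\,.
\end{equation}
Let $g_w=e^{\tau(w)}h'_w$. By Lemma \ref{lem:dist}(ii), the functions
$\ln g_w$ are uniformly bounded and uniformly Lipschitz on $\Ko$. By
Equation \eqref{eq:size}, the map $h_w$ is a bijection onto
$\mathscr P_t\cap C_w$ from the set of rational points $p'\in\Ko$ such
that
\begin{equation}\label{eq:pull}
s(p')\geq\frac{e^{-(t-\tau(w))}}{g_w(p')}\,.
\end{equation}
Let $\epsilon>0$. We partition $\Ko$ into finitely many Borel sets
with null boundary and diameter at most $\epsilon$. On each of them,
$g_w$ is constant up to a factor $e^{C\epsilon}$. Since
$t-\tau(w)\geq t^{1/3}$, Theorem \ref{theo:count} applied to these
finitely many sets shows that the number of such points $p'$ is
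$$
(1+O(\epsilon)+o(1))\;c_\Ga\;e^{\delta(t-\tau(w))}
\int_{\Ko}g_w^{\,\delta}\,dm\,,
$$
uniformly in $w$. As
$e^{-\delta\tau(w)}\int_{\Ko}g_w^{\,\delta}\,dm=m(C_w)$, this proves
the claim.

\smallskip\noindent{\bf Step 4.} By Theorem \ref{theo:count}, we have
$\card\mathscr P_t\sim c_\Ga\,e^{\delta t}\,m(K)$. By Equations
\eqref{eq:mass} and \eqref{eq:local}, a uniform point $p$ of
$\mathscr P_t$ belongs, with probability tending to $1$, to $C_w$ for
some $w\in\mathscr W_t$. Moreover, the total variation distance
between the law of this word $w$ and the law of $W_t$ tends to $0$.

For such a point $p=h_w(p')$, we have $f(p)=f(w)+f(p')$. Equation
\eqref{eq:pull} gives $s(p')\geq e^{-2t^{1/3}}$, so that
$f(p')=O(t^{1/3})$ by Equation \eqref{eq:steps}. The convergence in
law now follows from Equation \eqref{eq:clt}. The last assertion of
the theorem follows, since $f(p)/t$ is bounded on $\mathscr P_t$ by
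Equation \eqref{eq:steps}. \cqfd

Theorems \ref{theo:gauss} and \ref{theo:euclid} give Theorem
\ref{theo:generalintro}, where the denominator of a rational point is
understood as the inverse of its size.

\medskip\noindent{\bf Example.} Let us deduce Theorems
\ref{theo:gaussintro} and \ref{theo:euclidintro}. Let $\wt M$ be the
complex hyperbolic plane defined by the Hermitian form
$-z_0\overline{z_2}-z_2\overline{z_0}+|z_1|^2$, with $\infty=[1:0:0]$.
The map $(w_0,w)\mapsto[w_0:w:1]$ identifies $\Heis_3$ with $N$, and
$\delta=4$. The square of $d(x,y)$ is the modulus of the Hermitian
product of the lifts of $x$ and $y$ with last coordinate $1$. The map
$\iota$ is induced by $(z_0,z_1,z_2)\mapsto(z_2,-z_1,z_0)$, which
preserves the form. This gives Equation \eqref{eq:inv}. The group
$\Ga$ is contained in the Picard modular group of $\QQ(i)$, hence it
is discrete.

In the coordinates $(z,v)\in\CC\times\RR$ defined by $w=(1+i)z$ and
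$w_0=|z|^2+iv$, the lattice $\La$ is $\ZZ[i]\times\ZZ$. The cube
$$
\max\{|\operatorname{Re}z|,\,|\operatorname{Im}z|,\,|v|\}\leq\tfrac12
$$
is a tile for $\La$, on which the gauge is at most $2^{-1/4}$. The
same bound hence holds on the Dirichlet domain. The boundaries of both
tiles are contained in real algebraic hypersurfaces. Both tiles
therefore satisfy the assumptions of Section \ref{sec:iwasawa}.

Let $p=(b_0/q,\,b/q)$ be a nonzero point of $\Heis_3$, with $b_0,b,q$
coprime in $\ZZ[i]$. The translations by $\La$ do not change $|q|$. We
have $\iota p=(q/b_0,-b/b_0)$ and $|b_0|=|q|\,|p|^2$. Hence $T$
decreases $|q|$, and the orbit of every such point of $K$ reaches $0$.
The rational points are thus exactly the points with coordinates in
$\QQ(i)$, and $s(p)=1/|q|$ by Equation \eqref{eq:size}. Therefore
$\mathscr R_Q=\mathscr P_{\ln Q}$, and Theorem \ref{theo:count} is
here the equidistribution theorem of \cite[\S 5]{PP1} for the field
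$\QQ(i)$. Theorem \ref{theo:gauss}, and Theorem \ref{theo:euclid} with
$f=1$, give Theorems \ref{theo:gaussintro} and \ref{theo:euclidintro},
for the Dirichlet domain as well as for the cube.

{\small
\begin{thebibliography}{CDKR}

\bibitem[AD]{AD} J.~Aaronson and M.~Denker, {\it Local limit theorems
for partial sums of stationary sequences generated by Gibbs--Markov
maps}, Stoch. Dyn. {\bf 1} (2001), 193--237.

\bibitem[ABV]{ABV} J.~F.~Alves, C.~Bonatti and M.~Viana, {\it SRB
measures for partially hyperbolic systems whose central direction is
mostly expanding}, Invent. Math. {\bf 140} (2000), 351--398.

\bibitem[BV]{BV} V.~Baladi and B.~Vall\'ee, {\it Euclidean algorithms
are Gaussian}, J. Number Theory {\bf 110} (2005), 331--386.

\bibitem[Bil]{Bil} P.~Billingsley, {\it Convergence of probability
measures}, 2nd ed., Wiley, 1999.

\bibitem[BHR]{BHR} M.~Bonk, J.~Heinonen and S.~Rohde, {\it Doubling
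conformal densities}, J. reine angew. Math. {\bf 541} (2001),
117--141.

\bibitem[BPS]{BPS} J.~Buzzi, F.~Paccaut and B.~Schmitt, {\it Conformal
measures for multidimensional piecewise invertible maps}, Ergodic
Theory Dynam. Systems {\bf 21} (2001), 1035--1049.

\bibitem[Cos]{Cos} S.~Cosentino, {\it Equidistribution of parabolic
fixed points in the limit set of Kleinian groups}, Ergodic Theory
Dynam. Systems {\bf 19} (1999), 1437--1484.

\bibitem[CDKR]{CDKR} M.~Cowling, A.~Dooley, A.~Kor\'anyi and F.~Ricci,
{\it $H$-type groups and Iwasawa decompositions}, Adv. Math. {\bf 87}
(1991), 1--41.

\bibitem[ENN]{ENN} H.~Ei, H.~Nakada and R.~Natsui, {\it On the ergodic
theory of maps associated with the nearest integer complex continued
fractions over imaginary quadratic fields}, Discrete Contin. Dyn.
Syst. {\bf 43} (2023).

\bibitem[Hen]{Hen} D.~Hensley, {\it The number of steps in the
Euclidean algorithm}, J. Number Theory {\bf 49} (1994), 142--182.

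\bibitem[HP]{HP} S.~Hersonsky and F.~Paulin, {\it Diophantine
approximation in negatively curved manifolds and in the Heisenberg
group}, in: Rigidity in dynamics and geometry, Springer, 2002,
203--226.

\bibitem[KLL]{KLL} D.~Kim, J.~Lee and S.~Lim, {\it Euclidean
algorithms are Gaussian over imaginary quadratic fields},
arXiv:2401.00734.

\bibitem[KKM]{KKM} A.~Korepanov, Z.~Kosloff and I.~Melbourne,
{\it Explicit coupling argument for non-uniformly hyperbolic
transformations}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 149} (2019),
101--130.

\bibitem[LP]{LP} J.~Li and W.~Pan, {\it Exponential mixing of geodesic
flows for geometrically finite hyperbolic manifolds with cusps},
Invent. Math. {\bf 231} (2023), 931--1021.

\bibitem[LV1]{LV1} A.~Lukyanenko and J.~Vandehey, {\it Continued
fractions on the Heisenberg group}, Acta Arith. {\bf 167} (2015),
19--42.

\bibitem[LV2]{LV2} A.~Lukyanenko and J.~Vandehey, {\it Ergodicity of
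Iwasawa continued fractions via markable hyperbolic geodesics},
Ergodic Theory Dynam. Systems {\bf 43} (2023), 1666--1711.

\bibitem[LV3]{LV3} A.~Lukyanenko and J.~Vandehey, {\it Serendipitous
decompositions of higher-dimensional continued fractions}, preprint,
2023.

\bibitem[Nak]{Nak} H.~Nakada, {\it On the Kuzmin's theorem for the
complex continued fractions}, Keio Engrg. Rep. {\bf 29} (1976),
93--108.

\bibitem[PP1]{PP1} J.~Parkkonen and F.~Paulin, {\it Counting and
equidistribution in Heisenberg groups}, Math. Ann. {\bf 367} (2017),
81--119; arXiv:1402.7225.

\bibitem[PP2]{PP2} J.~Parkkonen and F.~Paulin, {\it Counting common
perpendicular arcs in negative curvature}, Ergodic Theory Dynam.
Systems {\bf 37} (2017), 900--938.

\bibitem[Rob]{Rob} T.~Roblin, {\it Ergodicit\'e et \'equidistribution
en courbure n\'egative}, M\'em. Soc. Math. Fr. {\bf 95} (2003).

\bibitem[Tsu]{Tsu} M.~Tsujii, {\it Piecewise expanding maps on the
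plane with singular ergodic properties}, Ergodic Theory Dynam. Systems
{\bf 20} (2000), 1851--1857.

\bibitem[Van]{Van} J.~Vandehey, {\it Diophantine properties of
continued fractions on the Heisenberg group}, Int. J. Number Theory
{\bf 12} (2016), 541--560.

\bibitem[You]{You} L.-S.~Young, {\it Recurrence times and rates of
mixing}, Israel J. Math. {\bf 110} (1999), 153--188.

\bibitem[Zwe]{Zwe} R.~Zweim\"uller, {\it Mixing limit theorems for
ergodic transformations}, J. Theoret. Probab. {\bf 20} (2007),
1059--1071.

\end{thebibliography}}

\end{document}
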